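\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Zar}{\mathfrak Z}

\title[A short proof of hyperconnectedness]{A short proof of hyperconnectedness for semigroup Zariski topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bardyla, Elliott, Mitchell and P\'eresse proved that the semigroup Zariski topology on a permutation group with no algebraicity is hyperconnected. We derive this theorem from one lemma, proved by a short induction on the total length of a list of words. We also give brief proofs of their two results that distinguish Zariski topologies on groups. No external results are used.
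\end{abstract}

\maketitle

\section{Introduction}

The equations over a group determine several topologies on it, according to whether the variable may be inverted and how often it may occur. This note concerns the comparison of these topologies by Bardyla, Elliott, Mitchell and P\'eresse~\cite{BEMP}. Below we state their results and describe how our argument relates to earlier ones. The main theorem is proved in Section~2, and the other two in Section~3.

Permutations act on the right, so $pg$ is the image of a point $p$ under $g$. We let $\N=\{0,1,2,\ldots\}$. A \emph{group polynomial of degree $n$} over a group $G$ is an expression $a_0x^{\varepsilon_1}a_1\cdots x^{\varepsilon_n}a_n$ with $a_i\in G$ and $\varepsilon_i=\pm1$. It is a \emph{semigroup polynomial} if every $\varepsilon_i$ equals $1$.

\begin{definition}
The solution sets in $G$ of the inequalities $f(x)\neq 1$, with $f$ a group polynomial, generate the \emph{group Zariski topology} $\Zar^{\pm}(G)$. Those of the inequalities $f_1(x)\neq f_2(x)$, with $f_1,f_2$ semigroup polynomials, generate the \emph{semigroup Zariski topology} $\Zar(G)$. Admitting only polynomials of degree at most $n$ gives the topologies $\Zar_n^{\pm}(G)$ and $\Zar_n(G)$.
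\end{definition}

\begin{definition}
Let $X$ be an infinite set. A group $G\leq\Sym(X)$ has \emph{no algebraicity} if, for each finite $F\subseteq X$, the pointwise stabilizer of $F$ in $G$ has only infinite orbits on $X\setminus F$.
\end{definition}

A space is \emph{hyperconnected} if it has no two disjoint nonempty open subsets. Our main purpose is to give a simple proof of the following result~\cite[Theorem~1.12]{BEMP}.

\begin{theorem}[Bardyla, Elliott, Mitchell, P\'eresse]\label{main}
If $G\leq\Sym(X)$ has no algebraicity, then $\Zar(G)$ is hyperconnected.
\end{theorem}

The proof in~\cite{BEMP} puts a system of inequalities into a minimal normal form and builds a solution through partial bijections subject to five conditions. Most of the work is a case analysis showing that each extension creates no collision between two trajectories, at any pair of positions along them.

We keep two ideas from that proof: cancel until the leading coefficients differ, and choose the solution one point at a time, avoiding a finite set. The simplification lies in the statement proved by induction (Lemma~\ref{key}). Once the image of a point has been chosen, we delete the letters just read, which leaves a shorter instance of the same problem. Earlier positions are never compared, and the case analysis disappears.

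Choosing group elements point by point is a standard method; Ab\'ert~\cite{Abert} used it to show that groups with no algebraicity satisfy no law. Closer to our lemma is an argument of Elliott~\cite[Section~3]{Elliott}, which also keeps the current endpoints of trajectories distinct and outside the part of the permutation already defined. It treats $\Zar^{\pm}(G)$, under the stronger hypotheses that $G$ is highly transitive and its nontrivial elements have infinite support. Marimon and Pinsker~\cite{MP} proved that, in a group with no algebraicity, $f(x)\neq1$ has a pointwise dense set of solutions whenever the exponent sum of $f$ is nonzero. This handles inequalities between semigroup polynomials of different degrees. For equal degrees density can fail: the centralizer of a transposition in $\Sym(X)$ is pointwise open. The proof below treats both situations together.

Whether $\Zar(G)$ and $\Zar^{\pm}(G)$ always agree was asked in~\cite[Question~2.8]{EJMMMP}, and the first counterexample is due to Goffer and Greenfeld~\cite{GG}. Theorem~\ref{main} supplies many more~\cite[Theorem~1.8]{BEMP}. Here $\Sym_\omega(X)$ is the group of finitely supported permutations of $X$.

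\begin{theorem}[Bardyla, Elliott, Mitchell, P\'eresse]\label{sym}
If $X$ is infinite and $\Sym_\omega(X)\leq G\leq\Sym(X)$, then $\Zar_4^{\pm}(G)=\Zar^{\pm}(G)\neq\Zar(G)$.
\end{theorem}

The equality in Theorem~\ref{sym} is due to Banakh, Guran and Protasov~\cite{BGP}. Dikranjan and Toller asked whether $\Zar^{\pm}(G)$ always equals some $\Zar_n^{\pm}(G)$. The negative answer~\cite[Theorem~1.6]{BEMP} also has a short proof.

\begin{theorem}[Bardyla, Elliott, Mitchell, P\'eresse]\label{abelian}
Some countable abelian group $G$ satisfies $\Zar_n(G)\subsetneq\Zar_m(G)$ for all $n<m$ in $\N$, and $\Zar(G)=\Zar^{\pm}(G)\neq\Zar_n^{\pm}(G)=\Zar_n(G)$ for all $n\in\N$.
\end{theorem}

The results of~\cite{BEMP} on Markov topologies are not considered here.

\section{Semigroup inequalities in groups with no algebraicity}

In this section we prove Theorem~\ref{main}. A \emph{word of length $n\geq0$} is an expression $w=xc_1xc_2\cdots xc_n$ with \emph{coefficients} $c_i\in\Sym(X)$. Substituting a permutation $h$ for $x$ gives a permutation $w(h)$, which is the identity if $w$ is empty. The lemma says that distinct points can be kept distinct while each is moved by its own word.

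\begin{lemma}\label{key}
Let $G\leq\Sym(X)$ have no algebraicity, let $g\in G$, and let $F\subseteq X$ be finite. Let $(p_1,w_1),\ldots,(p_k,w_k)$ be pairs of a point and a word, with repetitions allowed, such that $p_i\notin F$ whenever $w_i$ is nonempty. Then some $h\in G$ agrees with $g$ on $F$ and satisfies
\[
p_i\neq p_j\ \Longrightarrow\ p_iw_i(h)\neq p_jw_j(h)\qquad\text{for all }i,j.
\]
\end{lemma}

\begin{proof}
We use induction on the total length of the words. If it is $0$, take $h=g$. Otherwise let $p$ be a point that is paired with a nonempty word, so $p\notin F$. The elements $sg$, where $s\in G$ fixes $F$ pointwise, agree with $g$ on $F$ and send $p$ to infinitely many points. Hence one of them, $g'$, satisfies
\[
pg'c\notin F\cup\{p_1,\ldots,p_k\}\quad\text{for every coefficient $c$ of }w_1,\ldots,w_k.
\]
Replace every pair of the form $(p,\,xcv)$, where $v$ is a possibly empty word, by $(pg'c,\,v)$, and leave the other pairs unchanged. Denote the resulting pairs by $(p_i',w_i')$. Their total length is smaller, and the following hold.
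\begin{enumerate}
\item[(a)] If $w_i'$ is nonempty, then $p_i'\notin F\cup\{p\}$. For a replaced pair this holds by the choice of $g'$. For an unchanged pair, $p_i\notin F$ by hypothesis, and $p_i\neq p$ because the pair was not replaced.
\item[(b)] If $p_i\neq p_j$, then $p_i'\neq p_j'$. Indeed, at most one of the two pairs was replaced, and a new point lies outside $\{p_1,\ldots,p_k\}$.
\end{enumerate}
By (a), the induction hypothesis applies to $g'$, $F\cup\{p\}$ and the new pairs. The resulting $h\in G$ agrees with $g$ on $F$. Also $ph=pg'$, so $p_iw_i(h)=p_i'w_i'(h)$ for every $i$. By (b), $h$ is as required.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{main}}]
Let $U$ and $V$ be nonempty basic open sets. Each is the solution set of finitely many inequalities
\[
a_0xa_1\cdots xa_m\neq b_0xb_1\cdots xb_n,
\]
and we must solve all of these at once.

Consider one such inequality. It has a solution, so the sequences $(a_0,\ldots,a_m)$ and $(b_0,\ldots,b_n)$ are different. We may assume that they differ at some index $r\leq\min\{m,n\}$. For otherwise, say, $m<n$ and $a_m=b_m$, and multiplying both sides on the right by a nontrivial element of $G$ changes $a_m$ but not $b_m$. Take the least such $r$ and cancel the common prefix $a_0x\cdots a_{r-1}x$. This gives an equivalent inequality
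\[
a\,u(x)\neq b\,v(x),
\]
where $a\neq b$ and $u,v$ are words. Choose $q\in X$ with $qa\neq qb$, and form the pairs $(qa,u)$ and $(qb,v)$.

Apply Lemma~\ref{key}, with $F=\varnothing$ and $g=1$, to the pairs formed from all the inequalities. We obtain $h\in G$ such that $qa\,u(h)\neq qb\,v(h)$ for each of them. Thus $h\in U\cap V$.
\end{proof}

\begin{remark}
The coefficients in Lemma~\ref{key} need not belong to $G$. So if $G\leq H\leq\Sym(X)$ and $G$ has no algebraicity, the same proof shows that any two nonempty members of $\Zar(H)$ have a common point in $G$. In particular, $G$ is dense in $(H,\Zar(H))$.
\end{remark}

\section{Distinguishing the Zariski topologies of a group}

It remains to prove Theorems~\ref{sym} and~\ref{abelian}. To keep the first proof self-contained, we include a version of the transposition argument of~\cite{BGP}.

\begin{proof}[{\bf Proof of Theorem~\ref{sym}}]
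Let $\tau$ be the topology of pointwise convergence on $G$, generated by the sets $\{x\in G:px=q\}$ with $p,q\in X$. It is a Hausdorff group topology, so $\Zar_4^{\pm}(G)\subseteq\Zar^{\pm}(G)\subseteq\tau$.

Conversely, let $g\in G$ with $pg=q$, and choose distinct $p_1,\ldots,p_4\in X\setminus\{p\}$. Consider the transpositions $s_i=(p\ \,p_i)$ and $t_j=(q\ \,p_jg)$, and the set
\[
W=\{x\in G:(x^{-1}s_ixt_j)^2\neq1\text{ for all }i\neq j\}\in\Zar_4^{\pm}(G).
\]
Two transpositions fail to commute precisely when their supports share exactly one point. So $x\in W$ if and only if $|\{px,p_ix\}\cap\{q,p_jg\}|=1$ for all $i\neq j$. In particular $g\in W$. Suppose that $x\in W$ and $px\neq q$, and choose $i$ with $p_ix\neq q$. Then $\{px,p_ix\}$ contains the three points $p_jg$ with $j\neq i$, which is impossible. Hence $g\in W\subseteq\{x\in G:px=q\}$, and so $\Zar_4^{\pm}(G)=\Zar^{\pm}(G)=\tau$.

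Finally, $G$ contains all transpositions and therefore has no algebraicity. By Theorem~\ref{main}, $\Zar(G)$ is not Hausdorff, so it differs from $\tau$.
\end{proof}

The last proof uses an infinite set of independent elements of order $m$. Similar test sets appear in~\cite{BEMP}, and they are examples of the almost $m$-torsion sets used by Dikranjan and Shakhmatov~\cite{DS}.

\begin{proof}[{\bf Proof of Theorem~\ref{abelian}}]
Let $G=\bigoplus_{i\in\N}\mathbb Q/\mathbb Z$, written additively. Collecting terms shows that $\Zar_n(G)$ and $\Zar_n^{\pm}(G)$ are both generated by the complements of the sets
\[
E_{k,a}=\{x\in G:kx=a\},\qquad 1\leq k\leq n,\quad a\in G.
\]
Hence $\Zar_n(G)=\Zar_n^{\pm}(G)$ for all $n$, and $\Zar(G)=\Zar^{\pm}(G)$.

Let $n<m$. The set $E_{m,0}$ is a proper subset of $G$ and is closed in $\Zar_m(G)$. If it were closed in $\Zar_n(G)$, its complement would contain a nonempty basic open set, so finitely many sets $E_{k,a}$ with $1\leq k\leq n$ would cover $E_{m,0}$. Let $e_i\in E_{m,0}$ have $1/m+\mathbb Z$ in coordinate $i$ and $0$ elsewhere. For some $i\neq j$, the elements $e_i$ and $e_j$ would lie in the same $E_{k,a}$, giving $k(e_i-e_j)=0$. But $e_i-e_j$ has order $m>k$. Therefore $\Zar_n(G)\subsetneq\Zar_m(G)\subseteq\Zar(G)$.
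\end{proof}

\end{document}
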